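# Prefix Sorting NFAs: Beyond $O(m\log n)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suffix sorting extends from strings to labeled graphs, where one sorts the smallest and the largest string reaching each node. For $n$ nodes and $m$ edges, the best published bounds are $O(m+n^2)$, proved for DFAs [ISAAC 2023], and $O(m\log n)$, which also holds for NFAs [ESA 2023].

In this paper, we give two Las Vegas algorithms for arbitrary labeled graphs, deterministic or not. The first runs in $(m+\sqrt{mn\log n})(\log\log n)^{O(1)}$ expected time, which is $o(m\log n)$ at every density. The second runs in $O(m+n^{1+\varepsilon})$ expected time for any fixed $\varepsilon>0$, which is optimal when $m\ge n^{1+\varepsilon}$.

## 1 Introduction

The suffix tree [18] and the suffix array [16] index a string by sorting its suffixes. Prefix doubling performs this sorting in $O(n\log n)$ time [16], and the recursive method introduced by Farach [10] led to linear-time algorithms, such as that of Ko and Aluru [15].

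Indexing by sorting was later extended to Wheeler graphs [11] and to arbitrary automata [8]. Here a node $v$ is reached by many strings. Let $\min_v$ and $\max_v$ be the smallest and the largest infinite string that can be read backward from $v$. The *min/max-partition* records the sorted order of these $2n$ strings, including equalities. For a deterministic finite automaton (DFA), it determines the co-lexicographic order of the states, and it yields a minimum chain partition of that order in $O(n)$ further time [14]. For nondeterministic automata (NFAs) and general labeled graphs, the same strings are used to define the LCP array [1] and to encode co-lexicographic orders [5].

The first algorithm for sorting a DFA took $O(m^2+n^{5/2})$ time [8]. Kim, Olivares and Prezza obtained $O(mn)$ and $O(n^2\log n)$ [14]. Cotumaccio gave a recursive algorithm running in $O(n^2)$ time on input-consistent DFAs and in $O(m+n^2)$ time on all DFAs [7]. Becker et al. obtained $O(m\log n)$ by partition refinement [3], and their method does not need determinism (see [4, Appendix A]). Accordingly, [1] quotes $O(\min\{m\log n,\ m+n^2\})$ as the state of the art. Whether $O(m)$ time is possible is asked in [7].

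We improve both bounds, without assuming determinism.

- We compute the min/max-partition in $(m+\sqrt{mn\log n})(\log\log n)^{O(1)}$ expected time. This is always at most $m(\log n)^{1/2+o(1)}$, and it is $m(\log\log n)^{O(1)}$ once $m\ge n\log n$.
- We compute it in $O(m+n^{1+\varepsilon})$ expected time. Linear time was previously reached only for $m=\Omega(n^2)$.

Partition refinement can be slow because the predecessors of a node may remain tied while their class is halved many times, and each halving may scan their edges again. We show how to find the ties that break without looking at most of those that survive.

Our results do not fully settle the question of [7]. Both algorithms are randomized, and we do not obtain linear time on sparse graphs.

The main text describes the algorithms, and the appendix contains the proofs.

## 2 Preliminaries

### 2.1 Relation with Previous Work

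We only assume that every node has an incoming edge. For an automaton whose states are all reachable, this is arranged as in [7], by adding a self-loop with a new smallest character to the initial state.

Several ingredients come from earlier work.

- The outer loop in Section 4.2 is the ordered version [3] of Paige and Tarjan's algorithm [17].
- The recursive step in Section 4.1 combines the three string types of [7] with the pair compression of Jeż [13].
- Representing a reachable set by its element of smallest random rank is due to Cohen [6]. Clustering around random centers under updates is familiar from dynamic spanners [2].
- Testing a path instead of its edges is a form of group testing on graphs [12]. The sets that escape our tests are analogous to the stopping sets of coding theory [9].

### 2.2 Notation and First Definitions

Let $G=(V,E)$ be a directed graph with $n$ nodes and $m\ge n$ labeled edges. Labels are integers bounded by a polynomial in $m$, and strings are compared lexicographically. Among the infinite strings obtained by following edges backward from $v$, the smallest is $\min_v$ and the largest is $\max_v$.

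To *sort* a family of strings is to assign integer ranks that reproduce their order and their equalities. Sorting the $\min_v$ gives the *min-partition*. Sorting the $\min_v$ and the $\max_v$ together gives the *min/max-partition*.

We use a word RAM with $\Theta(\log m)$-bit words that can draw uniform random integers. Logarithms are binary, $n$ exceeds a suitable constant, and $L=\lceil\log n\rceil$.

**Theorem 1.** *The min/max-partition of $G$ can be computed by Las Vegas algorithms in each of the following expected times:*

1. *$(m+\sqrt{mn\log n})(\log\log n)^{O(1)}$;*
2. *$O(m+n^{1+\varepsilon})$, for every fixed $\varepsilon>0$.*

Until Section 5 we only consider minima. Among the edges entering $v$ we keep those with the smallest label, which we call $\lambda(v)$. We can therefore assume that $m\le n^2$ and, after radix sorting, that labels lie in $\{1,\dots,n\}$.

### 2.3 Our Approach

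Section 3 develops a data structure, called a *monitor*, which stores pairs of objects and reports a pair when a refinement step separates it. Section 4 then computes the min-partition as follows.

- A recursive step removes the labels from most nodes without adding edges (Section 4.1).
- Partition refinement sorts the nodes that are still labeled (Section 4.2).
- Monitors determine the effect of each refinement step on the rest of the graph (Section 4.3).

## 3 Monitoring Ties

A *monitor* maintains a loopless undirected multigraph, initially without edges, on a set $X$ of $N\le n$ vertices. It supports edge insertions, edge deletions and the operation $\mathrm{Split}(B)$, where $B\subseteq X$ is given as a list. An edge is *cut* if exactly one of its endpoints is in $B$. The operation returns all cut edges and deletes them.

Two vertices are *alike* if they have belonged to the same sets $B$ so far. The user of a monitor makes two promises.

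- The endpoints of an inserted edge are alike, and so are the vertices of $B$ just before $\mathrm{Split}(B)$.
- Every vertex belongs to at most $L$ of the sets $B$.

We write $U$ for the number of insertions and $S$ for the sum of the sizes $|B|$. Calls with empty $B$ are skipped.

A monitor shuffles the cut edges with fresh randomness before deleting and returning them. A correct answer therefore reveals nothing about its other random choices. By conditioning on the shuffled orders, we may analyze a monitor on a fixed sequence of operations. For monitors that can err, time bounds refer to the execution up to the first error.

### 3.1 Shrinking the Vertex Set

Fix $s\ge2$. We merge parallel edges with a hash table, so that we work with a simple graph whose edges carry lists of copies. Order $X$ uniformly at random, and let $X'$ consist of the first $\lfloor N/s\rfloor$ vertices.

If $x$ or one of its neighbors is in $X'$, the first such vertex is the *center* $\mathrm{cen}(x)$. Otherwise $x$ is *free*. An edge with a free endpoint is *loose*, and we check it directly. Every other edge $\{x,y\}$ with $\mathrm{cen}(x)\ne\mathrm{cen}(y)$ has an *image* $\{\mathrm{cen}(x),\mathrm{cen}(y)\}$, which we store in a second monitor on $X'$.

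**Lemma 2.** *A monitor can be implemented in $O(N+U+sS)$ expected time, plus the time of a monitor on $\lfloor N/s\rfloor$ vertices. In expectation, the latter receives at most $5U$ insertions and sets of total size at most $S/s$.*

With $s=n^{\varepsilon/2}$, no vertex remains after $\lfloor2/\varepsilon\rfloor+1$ applications. This gives our first monitor.

**Corollary 3.** *For fixed $\varepsilon>0$, there is a monitor that never errs and takes $O(N+U+n^{\varepsilon/2}S)$ expected time.*

### 3.2 Testing Trails

For sparse graphs we need a second idea. We join the edges into short trails and look only at their ends.

Let $T=1024L^6$, and call $1,\dots,T$ *types*. A *layout* arranges the types into $T/L$ sequences of length $L$, called *lines*. A *trail system* has a fixed layout, and it gives each inserted edge an independent, uniformly random type and direction.

For each vertex $x$ and each two consecutive types $\tau,\tau'$ of a line there is a *junction*. It consists of two arrays kept in random order: $\mathrm{In}$ holds the edges of type $\tau$ entering $x$, and $\mathrm{Out}$ holds the edges of type $\tau'$ leaving $x$. Its *slots* are the indices of the longer array. For each slot $i>8L$ occupied in both arrays, we join $\mathrm{In}[i]$ to $\mathrm{Out}[i]$.

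The joins partition the edges into directed *trails*. A trail has at most $L$ edges, and their types are distinct and lie on one line.

**Lemma 4.** *After $O(NT)$ initialization time, a trail system can be maintained in $O(\log L)$ amortized time per update, with each trail stored in a balanced tree. At any time:*

1. *given the types and directions, the orders of all arrays are independent and uniform;*
2. *the expected number of trail ends at a vertex $x$ is $O(\deg(x)/L+LT)$.*

We execute $\mathrm{Split}(B)$ in stages. In a given stage, a cut edge is *known* if an earlier stage found it, and *hidden* otherwise. The stage temporarily takes the known edges out of its trails, and it may break further joins. The resulting subtrails are *pieces*. A piece is *odd* if exactly one of its ends is in $B$, or equivalently if it contains an odd number of hidden edges.

The first $\lceil\log L\rceil$ stages are independent *filters*. Each filter has its own trail system, and it *watches* each inserted edge independently with probability $1/L$. It proceeds as follows.

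1. Find the watched hidden edges by inspecting all watched edges at $B$.
2. For each of them, and for each of its at most two junctions, draw $8L$ slots uniformly and independently, and break the joins in these slots.
3. Find a hidden edge in each odd piece by binary search.

Step 2 makes the pieces short where hidden edges are frequent.

**Lemma 5.** *A filter finds each hidden edge with probability at least $1/2$.*

Few hidden edges survive the filters, so the *final stage* can afford to scan whole pieces. It uses eight trail systems with independent, uniformly random layouts. An edge has the same type in all eight. The stage also has its own watched edges, again sampled with probability $1/L$.

The final stage scans every odd piece and every piece containing a watched hidden edge. Whenever it finds a hidden edge, it also scans the eight pieces containing that edge. No piece is scanned twice.

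The next lemma implies that hidden edges can avoid odd pieces only in large connected groups. Such a group is very likely to contain a watched edge.

**Lemma 6.** *With probability at least $1-2/T$, every nonempty set of at most $4L^2$ types meets some line of one of the eight layouts in exactly one type.*

**Lemma 7.** *This monitor takes $O(L^8(N+S)+U\log^3L)$ expected time and errs with probability $O(L^{-6}+Un^{-5})$. Every error is detected by the end of the execution.*

We remove the factor $L^8$ by first shrinking the vertex set.

**Corollary 8.** *There is a monitor that takes $O(N+S)+U(\log\log n)^{O(1)}$ expected time and errs with probability $O(L^{-6}+Un^{-4})$. Every error is detected by the end of the execution.*

## 4 Computing the min-partition

### 4.1 Recursive Step

Bypassing a node may create many edges. We therefore keep the node and only erase its label.

A *network* is a directed graph whose nodes are either *labeled* or *silent*. A labeled node is a *source* if it has no incoming edge, and it is *active* otherwise. A *link* is a walk of at least one edge whose ends are labeled and whose inner nodes are silent. If there is a link from $u$ to $v$, then $u$ is a *parent* of $v$. We require the following.

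- **(N1)** Every silent node has an incoming edge, and the silent nodes induce an acyclic graph.
- **(N2)** No source has the same label as an active node.
- **(N3)** Links ending at equally labeled nodes have the same length.

The *depth* of a network is the largest length of a link. The *value* of a labeled node is the infinite string

$$
\mathrm{val}(v)=\begin{cases}\lambda(v)^\omega&\text{if $v$ is a source,}\\ \lambda(v)\cdot\min\{\mathrm{val}(u): u\text{ is a parent of }v\}&\text{if $v$ is active.}\end{cases}
$$

These equations have exactly one solution, because they determine the prefixes of length $k+1$ from those of length $k$. Sorting a network means sorting its values. The graph $G$ is a network of depth 1 with $\mathrm{val}(v)=\min_v$. All our networks have at most $n$ nodes and $m$ edges, and labels in $\{1,\dots,n\}$.

**Lemma 9.** *Let $\mathcal N$ be a network of depth $D$ with $a$ active nodes. In $O(m)$ time we can build a network $\mathcal N'$ of depth at most $2D$ with at most $3a/4$ active nodes. Once $\mathcal N'$ is sorted, $\mathcal N$ can be sorted in $O(m)$ time.*

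### 4.2 Refining

We sort a network by maintaining two ordered partitions $\mathcal P$ and $\mathcal Q$ of its labeled nodes. Each class of $\mathcal Q$ is a union of consecutive classes of $\mathcal P$. Initially, $\mathcal Q$ sorts the values by their first character and $\mathcal P$ by their first two characters. While $\mathcal P\ne\mathcal Q$, we perform the following *step*.

1. Take the first class $C$ of $\mathcal Q$ that contains several classes of $\mathcal P$. Let $B$ be the smaller of the first and the last of these, preferring the first in case of equality. Replace $C$ in $\mathcal Q$ by $B$ and $C\setminus B$, in their order in $\mathcal P$.
2. Compute the set $Y$ of active nodes for which $B$ is the first class of $\mathcal Q$ containing a parent.
3. Split each class $K$ of $\mathcal P$ that meets $Y$ into $K\cap Y$ and $K\setminus Y$, omitting empty sets. Put $K\cap Y$ first if and only if $B$ precedes $C\setminus B$.

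**Lemma 10.** *This procedure sorts the network. If there are $a$ active nodes, it takes $O(m+a\log n)$ time, apart from the computation of the sets $Y$.*

The sequence of partitions depends only on the network. Moreover, $|B|\le|C|/2$ in every step.

### 4.3 Propagating a Split

It remains to compute $Y$. We assume that the depth is at most $D=(\log n)^{O(1)}$.

**The circuit.** Delete the silent nodes that lie on no link. Give each active node a new *output*, which takes over its incoming edges. The labeled nodes become *inputs*. By (N3), the resulting acyclic graph has layers $0,\dots,D$, where the inputs form layer 0 and each edge goes from one layer to the next.

For each silent node or output $y$, combine its predecessors by a balanced binary tree of *gates*, so that a single edge enters $y$. These gates belong to the layer of $y$. We call nodes and gates *elements*, and we call the edges *wires*. There are $O(m)$ of each.

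The *class* of an element is the first class of $\mathcal Q$ containing an input that reaches it. A wire is *alive* if its ends have the same class. Every element other than an input has an alive incoming wire, and a dead wire never becomes alive again.

An element is *marked* in a step if its new class is $B$. Thus $Y$ corresponds to the marked outputs. Every element is marked at most $\log n$ times, since its class halves each time.

**Roots.** Fix integers $t\ge1$ and $\Delta\ge2$. Choose a residue modulo $t$ whose layers contain at most $n/t$ silent nodes in total. These layers and layer 0 are *checkpoints*. A silent node is *large* if it has more than $\Delta$ predecessors in the network. The inputs, the silent nodes in checkpoints and the large nodes are *tracked*. We compute marks explicitly only for tracked nodes and outputs.

Let $\Phi(z)=\{z\}$ if $z$ is tracked. Otherwise, let $\Phi(z)$ be the union of the sets $\Phi(x)$ over the alive wires $(x,z)$. This set is nonempty, it can only shrink, and its members have the class of $z$. Order the tracked nodes uniformly at random, and let the *root* of $z$ be the first member of $\Phi(z)$. Then $z$ is marked if and only if its root is.

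We store all roots. A tracked silent node or an output with incoming wire from $x$ is also stored in a list of *followers* of the root of $x$.

**Ties.** If a gate has two alive incoming wires whose tails have distinct roots, these two roots form its *tie*. We keep one monitor for the tracked nodes of each layer. A tie within a layer is an edge of that layer's monitor.

Suppose instead that a tie joins $x$ to a node $h$ in a higher layer. Then $h$ is large, because both roots lie at or above the last checkpoint before the gate. We put this tie in a linked list, the *chain* of $h$ for the layer of $x$. The lower nodes of consecutive entries, if distinct, are joined by an edge in the monitor of their layer.

**A step.** We go through the layers in increasing order, visiting only those with pending work. In layer 0, the marked nodes are those of $B$. In a later layer, we evaluate the queued gates by increasing height in their trees, and then the queued nodes.

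- A gate compares the marks of the roots at the tails of its previously alive wires. If they differ, it kills the wire from the later class. It then updates its root and its tie.
- An untracked silent node copies the root at the tail of its incoming wire.
- A tracked silent node or an output becomes a follower of that root and copies its mark.

Whenever the root of an element changes, we queue the heads of its alive outgoing wires.

At the end of a layer, we call $\mathrm{Split}$ on its marked tracked nodes and queue their followers. We also remove from the chains of the large nodes in this layer all entries whose two nodes have different marks. Finally, we queue every gate whose tie was returned or removed.

**Lemma 11.** *This procedure computes all sets $Y$ correctly if the monitors do not err. Outside the monitors, it takes*

$$O\big(mt\log\Delta+(a+n/t+mD/\Delta)\log n\big)$$

*expected time. It keeps the promises of Section 3. Summed over all monitors,*

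$$N\le n,\qquad \mathbb E[U]=O(mt\log\Delta),\qquad S=O\big((a+n/t+m/\Delta)\log n\big).$$

*If there are no silent nodes, the expected time outside the monitors is $O(m+n\log n)$, with $\mathbb E[U]=O(m)$ and $S=O(n\log n)$.*

Balancing the terms $mt$ and $(n/t)\log n$ leads to the following result.

**Theorem 12.** *The min-partition can be computed within each of the two bounds of Theorem 1.*

## 5 Computing the min/max-partition

Compute the min-partition by Theorem 12. For each node $v$, keep one incoming edge $(u,v)$, choosing first the smallest label and then the smallest $\min_u$. In the resulting graph, the only backward walk from $v$ spells $\min_v$.

Repeat the construction on the original graph with the order of the alphabet reversed. This gives a second graph, in which the only backward walk from $v$ spells $\max_v$.

The disjoint union of the two graphs has $2n$ nodes and $2n\le2m$ edges. Its min-partition, under the original order of the alphabet, is the min/max-partition of $G$. A third application of Theorem 12 therefore proves Theorem 1.

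## A Proofs from Section 3

### A.1 Proofs from Section 3.1

**Proof of Lemma 2.** Each vertex keeps lists of its edges, of its loose edges, and of the vertices whose center it is. An insertion updates centers by two comparisons. If the edge from $x$ to its center is deleted, we recompute the center by scanning the neighbors of $x$. Whenever the center of $x$ changes, appears or disappears, we *reroute* every edge at $x$, that is, we update its image and whether it is loose.

For $\mathrm{Split}(B)$, we test:

- (a) the loose edges at $B$;
- (b) all edges at each non-free vertex $x$ such that exactly one of $x$ and $\mathrm{cen}(x)$ is in $B$;
- (c) the edges whose images are returned by $\mathrm{Split}(B\cap X')$ in the second monitor.

A cut edge outside (a) and (b) has a cut image, so all cut edges are found. We delete them and any remaining images of them. We then recompute the centers of all vertices in (b), and only afterward reroute their edges. Each vertex is alike to its center, so the promises hold for the second monitor.

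The simple graph at any time is independent of the random order. Suppose that an operation inserts or deletes $j$ edges at $x$, and let $d$ be the larger of the degrees of $x$ before and after. The center changes only if the first of the $d+1$ vertices in the larger closed neighborhood is one of the $j$ affected neighbors. This has probability $j/(d+1)$. Hence the expected number of edges rerouted because of $x$ is at most $j$, and the expected scanning cost is $O(j)$.

There are at most $U$ insertions and $U$ deletions, each with two endpoints. So there are at most $4U$ reroutings and $5U$ insertions of images in expectation. This also pays for the tests in (b) and (c).

We find the vertices in (b) by scanning $B$ and the vertices centered in $B$. Each scanned vertex is in $B$ or accounts for a cut edge. An edge in (a) is cut or has a free endpoint in $B$, so it suffices to show that $\deg(x)\Pr[x\text{ is free}]\le2s$. This is clear if $N<s$. Otherwise $|X'|\ge N/(2s)$, and the quantity is at most $\deg(x)e^{-\deg(x)/(2s)}\le2s$.

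Finally, $\mathbb E|B\cap X'|\le|B|/s$. ∎

### A.2 Proofs from Section 3.2

**Proof of Lemma 4.** To insert into an array, append the new edge and swap it with a uniformly chosen entry, possibly itself. To delete an edge, move the last entry into its place. Both operations preserve the uniform distribution, and different arrays use independent choices. This proves (1).

An update changes $O(1)$ joins. It therefore requires $O(1)$ splits and concatenations of balanced trees of size at most $L$. We also maintain the list of trail ends at each vertex.

For (2), let $d=\deg(x)$. In expectation, $d/L$ edges enter $x$ with the last type of a line or leave $x$ with the first. Every other edge at $x$ lies in one of fewer than $T$ junctions at $x$. A junction has at most $\big||\mathrm{In}|-|\mathrm{Out}|\big|+16L$ unjoined entries. The difference $|\mathrm{In}|-|\mathrm{Out}|$ is a sum of $d$ independent variables of mean 0 and variance $1/T$, so its expected absolute value is at most $\sqrt{d/T}$. The expected number of ends is thus at most

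$$d/L+\sqrt{dT}+16LT=O(d/L+LT).\qquad∎$$

**Proof of Lemma 5.** Condition on the earlier stages, which fixes the hidden edges. Condition also on the types and directions in this filter. Let $e$ be hidden. We show that, with probability at most $1/4$, another hidden edge follows $e$ in its piece.

Follow the trail forward from $e$. At each junction, consider only the breaks caused by edges of its array $\mathrm{Out}$. Ignoring the other breaks and the removal of known edges can only lengthen the piece. The walk *stops* when the next join is absent or broken. It *fails* when it crosses an unbroken join to a hidden edge. In either case it ends.

The walk advances along a line. At each junction it therefore meets arrays, watching decisions and slot choices that it has not exposed before. Suppose that the current junction has $\sigma$ slots and $h$ hidden edges in $\mathrm{Out}$. Failure here is impossible if $h=0$ or $\sigma\le8L$, so assume otherwise and put $\eta=h/\sigma$.

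The current edge shares its slot with a given edge of $\mathrm{Out}$ with probability $1/\sigma$. It is therefore joined to a hidden edge with probability at most $\eta$. Independently of the arrays, each hidden edge of $\mathrm{Out}$ causes a given slot to be drawn with probability

$$\frac1L\Big(1-(1-1/\sigma)^{8L}\Big)\ge\frac1L\cdot\frac{8L}{2\sigma}=\frac4\sigma.$$

These events are independent for different edges, so the slot is not drawn with probability at most $e^{-4\eta}$.

Given the past, the walk thus fails here with probability at most $\eta e^{-4\eta}$ and stops here with probability at least $1-e^{-4\eta}$. The ratio is at most $\eta/(e^{4\eta}-1)\le1/4$. Summing over the junctions, the probability of failing is at most a quarter of the probability of stopping, and hence at most $1/4$.

The backward direction is symmetric. With probability at least $1/2$, then, $e$ is the only hidden edge in its piece. That piece is odd, and the binary search returns $e$. ∎

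**Proof of Lemma 6.** Fix a set of $j\le4L^2$ types, and reveal their places in one layout one at a time. Each type falls on a line already used by the set with probability at most $jL/(T-j)\le8L^3/T$. If no line meets the set exactly once, this happens at least $j/2$ times. The probability of that is at most

$$2^j(8L^3/T)^{j/2}=(32L^3/T)^{j/2}=T^{-j/4}.$$

For all eight layouts together it is at most $T^{-2j}$. There are at most $T^j$ sets of size $j$, and $\sum_{j\ge1}T^{-j}\le2/T$. ∎

**Proof of Lemma 7.** *Time.* There are $O(\log L)$ trail systems. Initialization costs $O(NL^8)$, and an update costs $O(\log^2L)$ amortized time.

Consider a call $\mathrm{Split}(B)$ with $f$ cut edges. A filter makes $O(f)$ breaks in expectation, since each hidden edge causes at most $16L$ breaks with probability $1/L$. Making and later undoing a break costs $O(\log L)$. There are at most $f$ odd pieces, and each binary search costs $O(\log^2L)$. Over all filters this gives $O(f\log^3L)$.

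By Lemma 5, at most $f/L$ edges are hidden in the final stage, in expectation. Every scanned piece contains one of them. The final stage therefore spends $O(f\log L)$ expected time on breaks and scans.

It remains to account for finding the odd pieces and the watched hidden edges. An odd piece either ends at a break or is a whole trail with an end in $B$. By Lemma 4, inspecting the trail ends and the watched edges at a vertex $x\in B$ costs $O((\deg(x)/L+LT)\log^2L)$ in expectation, over all stages. Each vertex is in at most $L$ sets, so these degrees sum to at most $2UL$ over the execution. Since $LT\log^2L=O(L^8)$ and the numbers $f$ sum to at most $U$, the time bound follows.

*Error probability.* Edges are tested before they are returned, so the only possible error is to miss a cut edge. Assume that the layouts have the property of Lemma 6. In the final stage, call two hidden edges adjacent if they share a piece in some system, and consider a connected component of this relation. The entire component is found if one of its edges is watched or lies in an odd piece.

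Suppose that none lies in an odd piece. Then, in each system, every edge of the component shares its piece with another edge of the component. These two edges have distinct types on the same line. Hence no line meets the set of types of the component exactly once, and the component has more than $4L^2$ edges.

The components are independent of the watching decisions of the final stage. Such a component therefore has no watched edge with probability at most $(1-1/L)^{4L^2}\le n^{-5}$. There are at most $U$ components over the execution, which gives the stated bound.

*Detection.* Store for each vertex the index of the last set $B$ that contained it, or 0 if there is none. By the first promise, two vertices are alike exactly when these indices agree. Whenever an edge is deleted or returned, we check that its endpoints were alike before the current operation. At the end, we check all remaining edges. The endpoints of a missed edge are never alike again, so a check fails if an error has occurred. ∎

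**Proof of Corollary 8.** Let $q_0=1$, $s_i=2\sqrt{q_i}$ and $q_{i+1}=q_is_i$. Apply Lemma 2 with $s_0,s_1,\dots$ until $q_i\ge L^8$, and then use Lemma 7. Since $\log q_{i+1}=1+\frac32\log q_i$, there are $O(\log\log\log n)$ levels.

Level $i$ has at most $N/q_i$ vertices. In expectation, it receives at most $5^iU\le U(\log\log n)^{O(1)}$ insertions and sets of total size at most $S/q_i$. Both $\sum_i1/q_i$ and $\sum_is_i/q_i$ are $O(1)$. Adding the bounds of the two lemmas proves the claim. ∎

## B Proofs from Section 4

### B.1 Proofs from Section 4.1

A *key* assigns to each labeled node a tuple of $O(1)$ integers of absolute value $O(n)$. Keys can be ranked in $O(n)$ time by radix sort. A key $\kappa$ is *monotone* if $\mathrm{val}(u)\le\mathrm{val}(v)$ implies $\kappa(u)\le\kappa(v)$.

**Lemma 13 (pruning).** *In $O(m)$ time we can compute, for every active node, the smallest key of a parent. If the key is monotone, we can also delete edges so that each active node keeps exactly its parents of smallest key. The result is a network with the same values.*

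*Proof.* In topological order, give each silent node the smallest key of a predecessor. The smallest key of a predecessor of an active node is then the smallest key of a parent.

Delete every edge whose tail does not have the smallest key among the predecessors of its head. No node loses all its incoming edges, so (N1)–(N3) persist. A link survives exactly when it starts at a parent of smallest key. By monotonicity, these include the parents of smallest value. The old values therefore solve the new equations. ∎

**Lemma 14.** *Let $\mathcal N$ be a network with values $\mathrm{val}$. Let $\mathcal N'$ be a network whose labeled nodes are labeled in $\mathcal N$, and whose labeling $\mu$ is monotone with respect to $\mathrm{val}$. Suppose that:*

1. *equally labeled sources of $\mathcal N'$ have the same value in $\mathcal N$;*
2. *there are nonempty finite strings $W_c$ such that every active node $v$ of $\mathcal N'$ satisfies*
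$$\mathrm{val}(v)=W_{\mu(v)}\cdot\min\{\mathrm{val}(u):u\text{ is a parent of $v$ in }\mathcal N'\}.$$

*Then the two networks induce the same order and the same equalities on the labeled nodes of $\mathcal N'$.*

*Proof.* For active $v$, let $\pi(v)$ be a parent attaining the minimum in (2). For a source, let $\pi(v)=v$. Put $\alpha(v)=\mu(v)\mu(\pi(v))\mu(\pi^2(v))\cdots$.

If $\mathrm{val}(u)=\mathrm{val}(v)$, then $\mu(u)=\mu(v)$ and $\mathrm{val}(\pi(u))=\mathrm{val}(\pi(v))$. Iterating gives $\alpha(u)=\alpha(v)$.

If $\mathrm{val}(u)<\mathrm{val}(v)$, then $\mu(u)\le\mu(v)$. In case of equality, both nodes are active by (N2) and (1). By (2), we then have $\mathrm{val}(\pi(u))<\mathrm{val}(\pi(v))$, with an earlier first mismatch. Induction on the position of the first mismatch gives $\alpha(u)<\alpha(v)$.

In particular, $\pi(v)$ also minimizes $\alpha$ among the parents of $v$. So $\alpha$ solves the equations of $\mathcal N'$, and it is the value function of $\mathcal N'$. ∎

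**Lemma 15.** *In $O(m)$ time we can relabel a network and delete edges so that the value of every active node starts with two different characters. The order and the equalities among the values are preserved, and neither the depth nor the number of active nodes increases.*

*Proof.* A value starting with $c$ is either $c^\omega$ or begins with $c^kd$, where $k\ge1$ and $d\ne c$. Give it the key

$$(c,1,k)\ \text{ if }d<c,\qquad(c,2,0)\ \text{ if it is }c^\omega,\qquad(c,3,-k)\ \text{ if }d>c.$$

This key is monotone.

To compute it, first prune with the key $\lambda$, so that all parents of an active node have the same label. Call the node *falling*, *flat* or *rising* according to whether that label is smaller than, equal to or larger than its own. Let $H$ be the subgraph formed by the edges that enter silent or flat nodes.

On a walk in $H$ ending at an active node $v$, all labeled nodes have label $\lambda(v)$, and they are active by (N2). Such a walk can be extended backward unless it starts at a falling or rising node. There are therefore three cases.

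- If $v$ is reachable in $H$ from a falling node, then $d<c$. Here $k$ is the smallest number of labeled nodes on such a walk.
- Otherwise, if $v$ is reachable from a cycle of $H$, its value is $c^\omega$.
- Otherwise $d>c$, and $k$ is the largest number of labeled nodes on a walk in $H$ ending at $v$.

A breadth-first search with weights 0 and 1 handles the first case. Repeatedly removing nodes without incoming edges identifies the nodes that are not reachable from a cycle, and it also computes their longest walks. This takes $O(m)$ time, and always $k\le n$.

Now relabel each node by the rank of its key, and delete the edges entering nodes with a key $(c,2,0)$. The new labels refine the old ones, and the result is a network. Lemma 14 applies, with each $W_c$ a single old label. A best parent of a remaining active node has an old value beginning with $c^{k-1}d$, so it has a different key. ∎

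**Proof of Lemma 9.** Apply Lemma 15. Let $p(v)$ and $q(v)$ be the first two and the first three characters of $\mathrm{val}(v)$. Lemma 13 computes both. Prune with the key $p$. Now every parent $u$ of $v$ has $p(u)$ equal to the last two characters of $q(v)$.

Form a directed multigraph on the labels, with one arc $p(v)$ for each active node $v$. It has no loops. Place the labels one at a time into two sets, each time separating at least half of the arcs between the new label and the labels already placed. At least half of all arcs then cross. So we can name the sets $\Sigma_1,\Sigma_2$ in such a way that

$$Z=\{v:p(v)\in\Sigma_1\times\Sigma_2\}$$

contains at least a quarter of the active nodes.

The set $Z$ contains no source. No node of $Z$ has a parent in $Z$, because its parents have labels in $\Sigma_2$. For every active $v$, either all or none of its parents lie in $Z$, and $q(v)$ determines which.

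Obtain $\mathcal N'$ by making $Z$ silent and labeling every other labeled node $v$ by the rank of $q(v)$. A silent cycle would give a link between nodes of $Z$, so (N1) holds. Condition (N2) holds because $q$ refines $\lambda$. A new link into $v$ consists of one or two old links, whose number and lengths are determined by $q(v)$. This proves (N3) and the bound on the depth.

Lemma 14 applies. The string for an active node $v$ is $p(v)$ if its parents were in $Z$, and $\lambda(v)$ otherwise.

Suppose now that we have ranks $r$ for $\mathcal N'$. For $z\in Z$, let $r(z)$ be the smallest rank of a parent. Lemma 13 computes these numbers in the network before $Z$ was made silent, with arbitrary keys on $Z$. Nodes with the same $p$ are either all in $Z$ or all outside $Z$, and in both cases $r$ orders their values correctly. Radix sorting the pairs $(p(v),r(v))$ therefore sorts $\mathcal N$. ∎

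### B.2 Proofs from Section 4.2

**Proof of Lemma 10.** For active $v$, let $\mathrm{cl}(v)$ be the first class of $\mathcal Q$ that contains a parent of $v$. We maintain two invariants.

1. A node in an earlier class of $\mathcal P$ has a strictly smaller value.
2. The active nodes in one class of $\mathcal P$ have the same $\mathrm{cl}$.

Both hold initially. In a step, a class $K$ meeting $Y$ had $\mathrm{cl}=C$. Its two parts now have $\mathrm{cl}=B$ and $\mathrm{cl}=C\setminus B$. Classes disjoint from $Y$ keep a common $\mathrm{cl}$, so (2) persists. If $u$ is in the earlier part of $K$ and $v$ in the later, some parent of $u$ has a smaller value than all parents of $v$. Since $\lambda(u)=\lambda(v)$, (1) persists as well.

At the end $\mathcal P=\mathcal Q$. Two nodes of one class have the same label, and either both are sources or their best parents lie in one class. By induction on the length of a prefix, their values are equal.

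Classes of sources are never split, so there are at most $a$ steps and at most $a$ splits of $\mathcal P$. Store the classes as intervals of an array, and keep the classes of $\mathcal Q$ that contain several classes of $\mathcal P$ in a heap ordered by position. The heap costs $O(a\log n)$ in total. The rest of a step costs $O(|B|+|Y|)$, by swapping the nodes of $Y$ to the appropriate ends of their intervals.

Since $|B|\le|C|/2$, an active node belongs to $B$ at most $\log n$ times. The same holds for $Y$, because $|\mathrm{cl}(v)|$ at least halves whenever $v\in Y$. ∎

### B.3 Proofs from Section 4.3

**Proof of Lemma 11.** *Implementation.* One topological pass computes the initial alive wires, roots, followers and ties. Pending work is kept in buckets indexed by the layer and by the position in the order of evaluation within the layer. There are $O(D\log n)=(\log n)^{O(1)}$ buckets. A tree of bit masks of constant height, with table lookup, finds the first nonempty bucket in constant time.

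We next describe how chains are cleaned. Each tracked node keeps a list of the chains in whose first entry it is the lower node. We examine a chain of $h$ at the end of the layer of $h$ if:

- one of its monitor edges was returned in this step; or
- the lower node of its first entry is marked; or
- $h$ is marked.

Call an entry *wrong* if its lower node and $h$ have different marks. A maximal run of wrong entries either borders a returned edge or is the entire chain. In the latter case, the chain is examined by the second or third rule. We therefore find all wrong runs by walking from the returned edges and from the first entry. We remove each run as a whole, with its monitor edges, and then reconnect its neighbors.

Every returned edge borders a wrong entry. An examination thus costs $O(1)$ plus $O(1)$ per removed entry. If it removes nothing, then $h$ is marked. There are at most $m/\Delta$ large nodes, each with at most $D$ chains, so such examinations cost $O((mD/\Delta)\log n)$ in total.

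*Correctness.* We show by induction along the order of evaluation that all stored roots, alive wires and marks are correct for the new partition $\mathcal Q$.

When the turn of an element comes, the roots at the tails of its wires are correct by induction. They lie in lower layers, so their marks are known, and they equal the marks of the tails. The tails of two previously alive wires into a gate had the same class. They now have different classes exactly when their marks differ. Hence every evaluated element is updated correctly.

Consider a gate that is not evaluated. The roots at the tails of its alive wires have not changed. If it has a tie, the two nodes of the tie have the same mark, since otherwise the tie would have been returned or removed in a lower layer. So no incoming wire dies, and the root of the gate is unchanged. An untracked silent node that is not evaluated also keeps its root. A tracked silent node or output that is not evaluated still follows the same root, and that root is unmarked. This completes the induction.

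*Promises.* Tracked nodes with the same class have been marked in the same steps, so they are alike. The nodes passed to $\mathrm{Split}$ all had class $C$ before the step. During a step, edges are inserted in a monitor only after its layer has been completed, and only between nodes with the same new class. Finally, each node is marked at most $L$ times.

*Cost.* The sets $\Phi(z)$ do not depend on the random order of the tracked nodes. When such a set shrinks from size $j$ to size $j'$, its first member changes with probability $(j-j')/j$. If its initial size is $\varphi(z)$, the root of $z$ therefore changes at most $\ln\varphi(z)$ times in expectation.

From any node, a backward walk reaches a checkpoint within $t$ layers, and untracked silent nodes have at most $\Delta$ predecessors. So $\varphi(z)\le\Delta^t$ for inputs and silent nodes, and $\varphi(z)\le j\Delta^t$ for a gate with $j$ leaves below it. In a balanced tree with $d$ leaves, the numbers $\log j$ sum to $O(d)$.

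Let $R$ count all root changes, each weighted by one plus the number of wires leaving the element. The preceding bounds give $\mathbb E[R]=O(mt\log\Delta)$. Without silent nodes the factor $\Delta^t$ disappears, and $\mathbb E[R]=O(m)$.

A gate is evaluated only if a root at one of its tails changes or one of its wires dies. There are thus $O(m+R)$ gate evaluations and ties over the execution. Each tie causes $O(1)$ monitor updates, so $U=O(m+R)$.

Any other evaluated element either sees a changed root or becomes marked, and in the second case it is tracked or an output. Sources are never marked. Hence at most $2a+n/t+m/\Delta$ tracked nodes and outputs are ever marked, each at most $\log n$ times. This bounds $S$ and the remaining work. Without silent nodes there are no chains, and at most $2n$ inputs and outputs are ever marked. ∎

**Proof of Theorem 12.** For the second bound, apply Lemmas 10 and 11 directly to $G$, which has no silent nodes, and use the monitor of Corollary 3. The result is always correct, and the expected time is

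$$O(m+n^{1+\varepsilon/2}\log n)=O(m+n^{1+\varepsilon}).$$

For the first bound, apply Lemma 9 exactly $r=\lceil\log_{4/3}L\rceil$ times. These reductions, and the later recovery of the order, take $O(m\log\log n)$ time. The resulting network has $a\le n/L$ active nodes and depth at most $D=2^r=O(L^3)$. Choose

$$\Delta=DL,\qquad t=\Big\lceil\sqrt{(n\log n)/m}\Big\rceil,$$

and apply Lemmas 10 and 11 with the monitors of Corollary 8. Then

$$\log\Delta=O(\log\log n),\qquad mt\le m+\sqrt{mn\log n},\qquad(n/t)\log n\le\sqrt{mn\log n},$$

and $(a+mD/\Delta)\log n=O(m)$. The expected time up to completion or the first error is therefore at most some

$$\Gamma=\big(m+\sqrt{mn\log n}\big)(\log\log n)^{O(1)}.$$

There are $O(L^3)$ monitors. Since $m\le n^2$, they receive at most $n^2(\log n)^{O(1)}$ insertions in expectation. By Corollary 8, the probability that any of them errs is $o(1)$.

We abandon an attempt if it exceeds $4\Gamma$ time, if a check fails, or if it tries an invalid operation, and we then restart with fresh randomness. An attempt that finishes and passes all checks contains no error, so its result is correct. By Markov's inequality, each attempt succeeds with probability at least $3/4-o(1)$. The total expected time is $O(\Gamma)$. ∎
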